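\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hq}{/\!\!/}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\im}{Im}

\newtheorem{thn}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
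\title{Projectivity and realisation of compact K\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Greb's projectivity theorem for compact momentum map quotients from algebraic to holomorphic actions. For a semisimple group, it is necessary and sufficient that the semistable set have enough meromorphic functions. For a connected reductive group, the only further obstruction is the Albanese torus of the quotient, and we determine all quotients that occur. These results assume $1$-rational singularities. Without this assumption, we show that every normal compact K\"ahler Moishezon space is a momentum map quotient of a normal projective variety.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a complex reductive Lie group with maximal compact subgroup $K$. A \emph{Hamiltonian $G$-space} is a complex space $X$ with a holomorphic $G$-action, a $K$-invariant K\"ahler structure, and an equivariant momentum map $\mu:X\to\Lie(K)^*$. By work of Heinzner, Huckleberry and Loose \cite{HL,HHL}, the set of semistable points
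\[X(\mu):=\{x\in X\mid \overline{G\cdot x}\cap\mu^{-1}(0)\neq\emptyset\}\]
has an analytic Hilbert quotient $X(\mu)\hq G$, which is a K\"ahler space homeomorphic to $\mu^{-1}(0)/K$.

Suppose that this quotient is compact. Sjamaar \cite{Sja} proved that it is projective when $X$ is a manifold and the K\"ahler form comes from a linearised line bundle. Heinzner and Migliorini \cite{HM} treated arbitrary K\"ahler forms on projective manifolds. Greb's Projectivity Theorem \cite[Thm.~1]{Gr1} gives the same conclusion whenever $X$ is an algebraic variety, the action is algebraic, and the singularities of $X$ are $1$-rational. The sequels \cite{Gr2,Gr4} show that compact analytic quotients of algebraic actions are good quotients, and \cite{Gr4} applies this to holomorphic actions on Stein manifolds. Compactness is indispensable by \cite[Sect.~5]{Gr1}. In this paper we determine what happens when the algebraicity assumptions, or the assumption on the singularities, are removed.

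The first part concerns holomorphic actions. We say that an irreducible complex space of dimension $n$ has \emph{enough meromorphic functions} if it carries meromorphic functions $f_1,\dots,f_n$ with $df_1\wedge\dots\wedge df_n\not\equiv0$. No growth condition is imposed on them. The Albanese torus $\Alb(Q)$ and the Albanese map of a compact K\"ahler space $Q$ are those of a resolution.

\begin{thn}[Projectivity Theorem for holomorphic actions]\label{T1}
Let $G$ be a connected complex reductive Lie group and let $Z$ be the identity component of its centre. Let $X$ be a Hamiltonian $G$-space with $1$-rational singularities such that $\mu^{-1}(0)$ is non-empty, compact and connected. Set $Q:=X(\mu)\hq G$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is a projective algebraic variety.
\item[(b)] $X(\mu)$ has enough meromorphic functions, and $\Alb(Q)$ is an abelian variety.
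\item[(c)] $X(\mu)$ has enough meromorphic functions, and they can be chosen to be eigenfunctions of $Z$.
\end{enumerate}
\end{thn}

The new implications are (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a). Their converses follow from Greb's Algebraicity Theorem \cite[Thm.~3]{Gr1}. Passing to connected components, we obtain the following statement, whose first case contains \cite[Thm.~1]{Gr1}.

\begin{cor*}
Let $G$ be any complex reductive Lie group. Let $X$ be an algebraic variety with $1$-rational singularities that is a Hamiltonian $G$-space for a holomorphic, not necessarily algebraic, action. Assume that $\mu^{-1}(0)$ is compact. Then $X(\mu)\hq G$ is projective in each of the following cases.
\begin{enumerate}
\item[(i)] The connected centre of the identity component $G^0$ acts algebraically. This is no condition if $G^0$ is semisimple.
\item[(ii)] The smooth locus of $X$ has first Betti number zero.
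\end{enumerate}
\end{cor*}

One might hope that the condition on the Albanese torus in Theorem~\ref{T1} is superfluous. It is not, and we can describe exactly which quotients appear without it. A map is called \emph{Moishezon} if it is bimeromorphic to a projective map.

\begin{thn}\label{T2}
Let $Q$ be an irreducible compact K\"ahler space with $1$-rational singularities. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $Q\cong X(\mu)\hq G$, where $G$ is connected, $X$ is a Hamiltonian $G$-space with $1$-rational singularities, and $X(\mu)$ has enough meromorphic functions.
\item[(b)] The Albanese map of $Q$ is Moishezon.
\end{enumerate}
If $Q$ is any compact complex torus, then $X$ can be chosen to be a smooth quasi-projective variety.
\end{thn}

In the second part we return to algebraic actions and consider the singularities. There are normal K\"ahler Moishezon surfaces that are not projective, see \cite{Moi} and \cite{Gr2}. Hence, already for the trivial group, $1$-rationality cannot simply be dropped. This leaves open the case where $X$ itself is projective, that is, the theorem of Heinzner and Migliorini for arbitrary singularities. We show that projectivity of $X$ puts no further restriction on a normal quotient.

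\begin{thn}[Realisation Theorem]\label{T3}
Let $Q$ be an irreducible normal compact complex space. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is K\"ahler and Moishezon.
\item[(b)] $Q$ is the momentum map quotient of a Hamiltonian algebraic action on an irreducible variety.
\item[(c)] For some $n$, the space $Q$ is the momentum map quotient of a Hamiltonian algebraic action of $SL_n(\C)$ on an irreducible normal projective variety.
\end{enumerate}
\end{thn}

Here (b)$\Rightarrow$(a) is due to Greb \cite{Gr1}. To prove (a)$\Rightarrow$(c), we first show that every irreducible normal Moishezon space is a good quotient of a quasi-affine variety (Proposition~\ref{quasiaffine}).

\subsection*{Outline of the paper}
Section~\ref{S1} fixes notation and recalls known results, and Section~\ref{S2} contains two constructions with analytic Hilbert quotients. As in \cite{Gr1}, projectivity is deduced from Namikawa's criterion, so that the task is to find invariant meromorphic functions. Rosenlicht's theorem, which provides them in \cite{Gr1}, does not apply to a holomorphic action. In Section~\ref{S3} we construct them by averaging and $L^2$-estimates, provided that a topological obstruction attached to the centre vanishes. Section~\ref{S4} gives criteria for an Albanese map to be Moishezon. The obstruction is analysed in Section~\ref{S5} by a mass estimate for positive currents on principal torus bundles. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S6}, \ref{S7} and \ref{S8}, respectively.

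\section{Analytic Hilbert quotients and momentum maps}\label{S1}
\subsection{Complex spaces}\label{S1.1}
Complex spaces are reduced, varieties are separated, and $X_\sm$ is the smooth locus of $X$. In a complex space, \emph{Zariski-open} refers to the analytic Zariski topology. A normal space has \emph{$1$-rational singularities} if $R^1r_*\OO=0$ for a resolution $r$. On a normal space $X$, meromorphic functions extend from $X_\sm$ to $X$ by Levi's theorem \cite[Ch.~9]{GR}. Having enough meromorphic functions is invariant under proper modifications. It also passes to quotients by finite groups, since every meromorphic function is algebraic over the invariant ones.

A proper map is \emph{projective} if it has a relatively ample line bundle. For compact spaces, compositions of projective maps are projective. A space which is projective over a compact K\"ahler space is K\"ahler. Indeed, one glues Fubini--Study metrics by a partition of unity on the base, and adds a large multiple of the K\"ahler structure of the base to the curvature, see \cite{Fuj,Var}. A holomorphic map $B\to A$ of compact manifolds is \emph{Moishezon} if there is a modification $B_1\to B$, with $B_1$ smooth, such that $B_1\to A$ is projective. This does not depend on the bimeromorphic model of $B$.

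\begin{thm}[\cite{Nam}]\label{Namikawa}
A compact K\"ahler Moishezon space with $1$-rational singularities is projective.
\end{thm}

\subsection{Analytic Hilbert quotients}
Throughout, $G=K^\C$ is complex reductive, $\kk=\Lie(K)$, and $G$-modules are finite-dimensional. An \emph{analytic Hilbert quotient} of a holomorphic $G$-space $X$ is an invariant, surjective, locally Stein map $\pi:X\to Q=X\hq G$ with $(\pi_*\OO_X)^G=\OO_Q$. We use the following facts from \cite{Sno,Hei,HMP}.

The restriction of $\pi$ to an invariant analytic subset is an analytic Hilbert quotient onto an analytic subset of $Q$. Quotients of $X$ by reductive subgroups of $G$ exist. Normality and irreducibility pass from $X$ to $Q$. If all stabilisers are finite, then all orbits are closed. By the holomorphic Slice Theorem, $\pi$ is a principal bundle if the action is free, and the closed orbits have finitely many types if $Q$ is compact. An algebraic \emph{good quotient}, that is, an invariant affine morphism to an algebraic space with $(\pi_*\OO_X)^G=\OO_Q$, is an analytic Hilbert quotient; see also \cite[Sect.~2]{Gr4}.

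The isotypic components of $\pi_*\OO_X$ are coherent \cite{Rob,HH}. We need the following local description, in which $\OO(W)[V]:=\OO(W)\otimes\C[V]$.

\begin{lemma}\label{local}
Every $q\in Q$ has a neighbourhood $W$ and an equivariant holomorphic map $z$ from $\pi^{-1}(W)$ to a $G$-module $V$ such that $(\pi,z):\pi^{-1}(W)\to W\times V$ is a closed embedding. For any such $z$, if $W$ is Stein and small enough, then
\begin{enumerate}
\item every $K$-finite holomorphic function on $\pi^{-1}(W)$ is the restriction of an element of $\OO(W)[V]$;
\item the image of $(\pi,z)$ is the common zero set of a subset of $\OO(W)[V]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Slice Theorem gives a closed equivariant embedding $z$ of some $\pi^{-1}(W)$ into an open subset $V'$ of a $G$-module $V$ that is saturated for $p:V\to V\hq G$. Let $\bar z:W\to V\hq G$ be the induced map. The set $Y:=\{(w,v)\mid p(v)=\bar z(w)\}$ is closed in $W\times V$ and contained in $W\times V'$. Hence $(\pi,z)$ is a closed embedding.

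For any $z$ as in the statement, define $Y$ in the same way. It is cut out by elements of $\OO(W)[V]$. Polynomial covariants generate the holomorphic ones \cite{Rob,Nee}. Thus every $K$-finite holomorphic function on $W\times V$ is a finite sum $\sum h_jP_j$, where the $h_j$ are invariant holomorphic functions and $P_j\in\C[V]$. On $Y$, each $h_j$ is a holomorphic function of $w$ alone. Both claims follow, because $K$-finite functions extend from $\pi^{-1}(W)$ to $K$-finite functions on the Stein space $W\times V$, and because the $K$-finite elements are dense in the ideal of $\pi^{-1}(W)$.
\end{proof}

\begin{thm}[Greb]\label{Greb}
Let $\pi:X\to Q$ be an analytic Hilbert quotient.
\begin{enumerate}
\item If $X$ is irreducible and some orbit of maximal dimension is closed, then every invariant meromorphic function on $X$ is the pullback of one on $Q$ \cite[Cor.~5.3]{Gr2}.
\item If $X$ has $1$-rational singularities, then so does $Q$ \cite[Thm.~1.1]{Gr3}.
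\item If $Q$ is projective, then $X$ is equivariantly biholomorphic to a quasi-projective variety with an algebraic $G$-action \cite[Thm.~3]{Gr1}.
\end{enumerate}
\end{thm}

\subsection{Momentum maps}\label{S1.3}
A K\"ahler structure $\omega$ is given by smooth strictly plurisubharmonic local potentials with pluriharmonic differences. A \emph{momentum map} is a smooth equivariant map $\mu:X\to\kk^*$ such that $d\mu^\xi=\iota_\xi\omega$ on every $K$-stable complex submanifold. Here $\xi\in\kk$ also denotes the induced vector field. For a Hamiltonian $G$-space, $X(\mu)$ is open and $X(\mu)\hq G$ has a K\"ahler structure with continuous potentials \cite{HL,HHL}. By \cite[Thm.~1]{Var} it is therefore a K\"ahler space.

Let $L$ be a $G$-linearised line bundle with a smooth $K$-invariant metric. Its curvature, whether positive or not, has the momentum map
\begin{equation}\label{moment}
\mu_L^\xi(x)=c_0\,\frac{d}{dt}\Big|_{t=0}\log\|\exp(it\xi)\cdot v\|^2,\qquad 0\ne v\in L_x^{-1},
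\end{equation}
where $c_0\neq0$ is a normalising constant.

\section{Compactifications and modifications of quotients}\label{S2}
In this section $\pi:X\to Q$ is an analytic Hilbert quotient, $X$ is irreducible, and $Q$ is compact.

\begin{lemma}\label{complete}
If $Q$ is K\"ahler, then $X_\sm$ carries a complete K\"ahler metric.
\end{lemma}
\begin{proof}
Cover $Q$ by finitely many sets $W$ as in Lemma~\ref{local}. Let $\mathscr F$ be a finite sum of isotypic components of $\pi_*\OO_X$ which contains the components of all the corresponding maps $z$. Evaluation embeds $X$ as a closed subspace of the linear space over $Q$ associated with the coherent sheaf $\mathscr F$. This linear space is Zariski-open in the compact K\"ahler space $\PP(\mathscr F\oplus\OO_Q)$.

Locally on $Q$, the sheaf $\mathscr F$ is generated by a $G$-module $V^*$ of sections. This embeds $\PP(\mathscr F\oplus\OO_Q)|_W$ into $W\times\PP(V\oplus\C)$. Homogenising the equations from Lemma~\ref{local}(2), we see that the closure of $X$ is analytic. By taking a projective resolution of this closure, we realise $X_\sm$ as a Zariski-open subset of a compact K\"ahler manifold. Such a set has a complete K\"ahler metric \cite[Sect.~1]{Dem}.
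\end{proof}

The second construction is Geometric Invariant Theory relative to $Q$. Let $V$ be a $G$-module. A \emph{local invariant form} is an invariant holomorphic function on $\pi^{-1}(W)\times V$, with $W\subset Q$ open, which is homogeneous of positive degree on $V$. Let $X_V\subset X\times\PP(V)$ be the set of points at which some local invariant form is non-zero.

\begin{lemma}\label{relative}
The set $X_V$ is Zariski-open and has an analytic Hilbert quotient $Q_V$. The induced map $Q_V\to Q$ is projective. The non-vanishing set of a local invariant form is saturated for $X_V\to Q_V$.
\end{lemma}
\begin{proof}
Embed $\pi^{-1}(W)$ into $W\times V_1$ as in Lemma~\ref{local}, and grade $R:=\C[V_1\times V]^G$ by the degree on $V$. By Lemma~\ref{local}(1) and averaging, local invariant forms are locally $\OO_Q$-linear combinations of elements of $R$ of the same degree. So over $W$, the set $X_V$ is the intersection of $\pi^{-1}(W)\times\PP(V)$ with $W\times(V_1\times\PP(V))^{ss}$. It is an invariant analytic subset of the latter space, whose quotient is $W\times\Proj R$.

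Hence the quotient of $X_V$ exists over $W$. It is an analytic subset of $W\times_{V_1\hq G}\Proj R$, and the assertion about saturation holds. The local quotients glue by uniqueness. For sufficiently divisible $k$, the local invariant forms of degree $k$ define a line bundle on $Q_V$. Over $W$ it is the restriction of $\OO_{\Proj R}(k)$, so it is relatively ample.
\end{proof}

\begin{lemma}\label{stabilise}
Assume that $X$ is normal. Then $V$ can be chosen such that $X_V\to Q_V$ is a principal $G$-bundle over a dense Zariski-open set, and such that $Q_V\to Q$ is surjective with connected fibres.
\end{lemma}
\begin{proof}
Embed $G$ into $SL_n(\C)$, and let it act on $V:=\C\oplus\C^{n\times n}$ by left multiplication on the second summand. The first coordinate $v_0$ and the determinant are invariant forms. Hence $X_V$ contains $X\times GL_n(\C)=\{v_0\det\neq0\}$ as a saturated subset on which $G$ acts freely. This gives the first claim and surjectivity.

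A holomorphic function on the preimage in $Q_V$ of an open set $W\subset Q$ is bounded locally over $W$, by properness. Its pullback to $X_V$ therefore extends to the normal space $\pi^{-1}(W)\times\PP(V)$. The extension is invariant and constant along $\PP(V)$, so it comes from $W$. Thus the direct image of $\OO_{Q_V}$ is $\OO_Q$, and the fibres are connected.
\end{proof}

\section{Invariant meromorphic functions}\label{S3}
\subsection{A topological obstruction}
Let a connected compact group $K$ act on a manifold $M$. Represent $c\in H^2(M,\R)$ by a closed invariant form $\theta$. For $\xi\in\kk$ the form $\iota_\xi\theta$ is closed, and we set
\[\delta_\xi c:=[\iota_\xi\theta]\in H^1(M,\R).\]
Two invariant representatives differ by $d\alpha$ with $\alpha$ invariant, and $\iota_\xi d\alpha=-d\iota_\xi\alpha$. So $\delta_\xi c$ is well defined. It can be computed with any closed connected subgroup whose Lie algebra contains $\xi$, and it is compatible with equivariant pullback. By \eqref{moment} it vanishes on Chern classes of linearised line bundles.

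Since $\iota_{[\xi,\xi']}\theta=\pm d(\theta(\xi,\xi'))$, we have $\delta_\xi c=0$ for $\xi\in[\kk,\kk]$. If $\delta_\xi c=0$ also for all central $\xi$, then $\theta$ has an equivariant momentum map: choose primitives of $\iota_\xi\theta$ linearly in $\xi$ and average over $K$.

\subsection{Construction of invariants}
We call a closed positive $(1,1)$-current \emph{somewhere strictly positive} if it dominates a K\"ahler form on some non-empty open set. The next lemma is a standard application of $L^2$-estimates.

\begin{lemma}\label{L2}
Let $M$ be a connected manifold of dimension $n$ with a complete K\"ahler metric. Let $L$ be a line bundle with a singular metric $h$ whose curvature current $\Theta$ is positive and somewhere strictly positive. Then for some $x\in M$ and some $m\geq1$, the holomorphic sections of $\Omega^n_M\otimes L^m$ that are square-integrable for $h^m$ generate the $1$-jets at $x$.
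\end{lemma}
\begin{proof}
We use the following case of \cite[Th\'eor\`eme~5.1]{Dem}. Suppose that a line bundle on $M$ has a singular metric with positive curvature current. Let $g$ be a $\bar\partial$-closed square-integrable $(n,1)$-form with values in this bundle, compactly supported in an open set where the curvature dominates a K\"ahler form. Then $\bar\partial v=g$ has a square-integrable solution.

Choose $x$ in an open set where $\Theta$ is strictly positive, such that the local weight of $h$ is finite at $x$. Every power of $h$ is then integrable near $x$. Take coordinates $z$ centred at $x$ and a cut-off function $\chi$ with small support, equal to $1$ near $x$. Put $\psi:=(n+1)\chi\log|z|^2\le0$. For large $m$, the curvature of $h^me^{-\psi}$ is positive, and strictly positive near $x$.

Let $u$ be a local holomorphic section at $x$, and let $\chi_1$ be a cut-off function equal to $1$ near $x$ with sufficiently small support. Solve $\bar\partial v=\bar\partial(\chi_1u)$ with $v$ square-integrable for $h^me^{-\psi}$. Then $v$ vanishes to second order at $x$. Hence $\chi_1u-v$ is a holomorphic section, square-integrable for $h^m$, with the same $1$-jet as $u$.
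\end{proof}

Let $\varphi=[1:f_1:\dots:f_N]:M\dashrightarrow\PP_N$ be a meromorphic map on a connected manifold. Let $D$ be the smallest effective divisor with $\operatorname{div}(f_j)+D\ge0$ for all $j$, and set $c_\varphi:=c_1(\OO(D))$. The sections $1,f_1,\dots,f_N$ define a singular metric on $\OO(D)$. Its curvature $\Theta_\varphi$ is a closed positive current of class $c_\varphi$. If $\varphi$ is generically an immersion, then $\Theta_\varphi$ is somewhere strictly positive.

\begin{prop}\label{invariants}
Let $G$ be connected and act holomorphically on a connected manifold $M$ that has a complete K\"ahler metric. Let $\varphi:M\dashrightarrow\PP_N$ be generically an immersion. Assume that $\delta_\xi c_\varphi=0$ for all $\xi$ in the centre of $\kk$. Then there are finitely many $G$-invariant meromorphic functions on $M$ whose differentials at a general point $x$ have common kernel $T_x(G\cdot x)$.
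\end{prop}
\begin{proof}
\emph{Step 1: averaging.} Choose a smooth metric $h_0$ on $\OO(D)$, with Chern form $\theta_0$, and write the singular metric as $h_0e^{-\psi_0}$. Set
\[\theta:=\int_Kk^*\theta_0\,dk,\qquad\psi:=\int_Kk^*\psi_0\,dk.\]
As $K$ is connected, $\theta-\theta_0$ is exact. Adding an imaginary $1$-form to the Chern connection, we obtain a unitary connection with Chern form $\theta$ on the same smooth Hermitian bundle. Since $\theta$ has type $(1,1)$, this connection defines a new holomorphic structure. Call the resulting line bundle $L$. The metric $h:=h_0e^{-\psi}$ on $L$ has curvature $\int_Kk^*\Theta_\varphi\,dk$. This current is positive and somewhere strictly positive, as one sees by integrating over a small neighbourhood of the identity.

\emph{Step 2: lifting the action.} By assumption, $\theta$ has an equivariant momentum map. Kostant's formula \cite{Kos} lifts $\kk$ to a Lie algebra of vector fields on the unit circle bundle of $L$ that preserve the connection. These fields are complete, since the circle bundle is proper over $M$. So the universal cover $K_s\times\R^r$ of $K$, where $K_s$ is compact, acts on $L$ preserving $h_0$ and the connection. It therefore preserves the holomorphic structure and $h$.

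A lattice $\Lambda\subset\R^r$ acts trivially on $M$, and hence acts on $L$ by a unitary character. Extend this character to $\R^r$ and twist the action by its inverse. The action then factors through $\widehat K:=K_s\times\R^r/\Lambda$, a finite cover of $K$. Set $\widehat G:=\widehat K^\C$.

\emph{Step 3: an equivariant map.} Choose $x$ and $m$ as in Lemma~\ref{L2}. The square-integrable holomorphic sections of $\Omega^n_M\otimes L^m$ form a continuous unitary representation of $\widehat K$, on which the $1$-jet at $x$ is a continuous map. By the Peter--Weyl theorem, some finite-dimensional submodule $V^*$ generates the $1$-jets at $x$. The associated meromorphic map $\Phi:M\dashrightarrow\PP(V)$ is generically an immersion. It is $\widehat K$-equivariant, and hence $\widehat G$-equivariant by the identity theorem.

\emph{Step 4: Rosenlicht's theorem.} The Zariski closure $Y$ of the image of $\Phi$ is an irreducible projective variety with an algebraic $\widehat G$-action. By \cite{Ros}, there are invariant rational functions on $Y$ whose differentials, on a dense Zariski-open set, have the tangent space of the orbit as their common kernel. Their pullbacks are invariant meromorphic functions on $M$. At a general point $x$, the common kernel of the differentials of the pullbacks is $d\Phi_x^{-1}\bigl(T_{\Phi(x)}(\widehat G\cdot\Phi(x))\bigr)$. This equals $T_x(G\cdot x)$, because $\Phi$ is equivariant and $d\Phi_x$ is injective.
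\end{proof}

\section{Moishezon Albanese maps}\label{S4}
All manifolds in this section are compact, connected and K\"ahler. The first lemma is a relative version of Kodaira's criterion; see \cite{CH} for related criteria.

\begin{lemma}\label{criterion}
Let $a:B\to A$ be holomorphic. Suppose that $B$ carries a somewhere strictly positive current $\Theta$ with $[\Theta]\in H^2(B,\Q)+a^*H^2(A,\R)$. Then $a$ is Moishezon.
\end{lemma}
\begin{proof}
The top power of the absolutely continuous part of $\Theta$ has positive integral. By Boucksom's theorem \cite{Bou}, the class $[\Theta]$ therefore contains a K\"ahler current. By Demailly's regularisation, there is a modification $B_1\to B$ on which the pullback of $[\Theta]$ is the sum of a K\"ahler class $\alpha$ and the class of a real divisor, see \cite[proof of Thm.~3.4]{DP}. This property persists under further blow-ups with smooth centres. So we may assume that $B_1\to A$ factors through a surjective map $f:B_1\to Y$, where $Y\to a(B)$ is a projective resolution. As the K\"ahler cone is open, we may also assume that the divisor is rational. Hence
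\[\alpha=c+f^*\beta,\qquad c\in H^2(B_1,\Q),\quad\beta\in H^2(Y,\R).\]

Let $d:=\dim B_1-\dim Y$. By the projection formula, $v:=f_*(\alpha^d)=f_*(c^d)$ is a positive rational number, and $f_*(\alpha^{d+1})=f_*(c^{d+1})+(d+1)v\beta$. Therefore
\[c-\frac{f^*f_*(c^{d+1})}{(d+1)v}=\alpha-\frac{f^*f_*(\alpha^{d+1})}{(d+1)v}.\]
The left side is rational, and the right side has type $(1,1)$. A positive multiple is thus the Chern class of a line bundle. The right side shows that this bundle is positive locally over $Y$, hence relatively ample. So $f$ is projective, and so is $B_1\to A$.
\end{proof}

\begin{lemma}\label{albdescent}
Let $f:B'\to B$ be surjective and projective, with connected fibres. If the Albanese map of $B'$ is Moishezon, then so is the Albanese map $a$ of $B$.
\end{lemma}
\begin{proof}
Let $F$ be a general fibre, $d:=\dim F$, and let $H$ be the class of a relatively ample line bundle. The map $w\mapsto f_*(w\cdot H^d)$ is a morphism of Hodge structures $H^1(B',\Q)\to H^1(B,\Q)$. Its composition with $f^*$ is a positive multiple of the identity. So we have a decomposition $H^1(B',\Q)=f^*H^1(B,\Q)\oplus U$ of Hodge structures.

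The kernel of $H^1(B',\Q)\to H^1(F,\Q)$ is $f^*H^1(B,\Q)$. Indeed, the map from $B'$ to the cokernel of $\Alb(F)\to\Alb(B')$ is constant on general fibres of $f$. It thus factors through a meromorphic map on $B$, which is holomorphic since its target is a torus. Consequently $U$ embeds into $H^1(F,\Q)$, and is polarisable because $F$ is projective. We obtain an isogeny $\Alb(B')\to\Alb(B)\times A_1$ with $A_1$ an abelian variety. In particular $\Alb(B')\to\Alb(B)$ is projective, and $a\circ f$ is Moishezon.

After replacing $B'$ by a modification, there is therefore a K\"ahler form $\omega'$ on $B'$ of class $c+f^*a^*\beta$ with $c$ integral. The closed positive $(1,1)$-current $f_*(\omega'^{\,d+1})$ is a K\"ahler form on the set of regular values of $f$. Its class is $f_*(c^{d+1})+(d+1)f_*(c^d)\,a^*\beta$. Now apply Lemma~\ref{criterion}.
\end{proof}

\section{Principal torus bundles}\label{S5}
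Let $B$ be a connected compact K\"ahler manifold of dimension $n\geq1$. Let $p:P\to B$ be a holomorphic principal bundle with group $T=(\C^*)^r$, and let $S:=(S^1)^r$. Thus $P$ is the fibre product of the complements of the zero sections in line bundles $L_1,\dots,L_r$. The characters of $T$ whose associated line bundle has vanishing real Chern class form a saturated sublattice. Their common kernel is a subtorus $T_0\subset T$.

Given a K\"ahler form $\kappa$ on $B$, we equip the $L_j$ with metrics whose curvature is $\kappa$-harmonic. Let $s_j:P\to\R$ be the logarithm of the norm on $L_j$. The map $s=(s_1,\dots,s_r):P\to\R^r$ is proper. With $d^c=i(\bar\partial-\partial)$, the forms $\eta_j:=d^cs_j$ are $S$-invariant and dual to the standard basis of $\Lie(S)=\R^r$. We have $ds_j\wedge\eta_j\geq0$ and $d\eta_j=\theta_j$, where $\theta_j$ is the harmonic form of class $-2\pi c_1(L_j)$. We omit $p^*$ from the notation.

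\subsection{A mass estimate for positive currents}
The following result is the main step in the proof of (b)$\Rightarrow$(a) in Theorem~\ref{T1}.

\begin{prop}\label{flux}
Let $\Theta$ be a closed positive $(1,1)$-current on $P$. Then $\delta_\xi[\Theta]=0$ for all $\xi\in\Lie(S\cap T_0)$.
\end{prop}
\begin{proof}
\emph{Step 1: choice of $\xi$.} Since $\theta_j$ is harmonic, $\theta_j\wedge\kappa^{n-1}=\xi_j\kappa^n$ with a constant $\xi_j$. Set $\xi(\kappa):=(\xi_1,\dots,\xi_r)\in\Lie(S)$. We claim that these vectors span $\Lie(S\cap T_0)$ as $\kappa$ varies.

A covector $\lambda$ annihilates all of them if and only if the class $e:=\sum\lambda_jc_1(L_j)$ satisfies $e\cdot[\kappa]^{n-1}=0$ for all $\kappa$. This is equivalent to $e=0$. For $n=1$ this is clear. For $n\geq2$, differentiating in $[\kappa]$ gives $e\cdot[\kappa]^{n-2}=0$, and the Hard Lefschetz theorem applies. The subspace $\{\lambda\mid e=0\}$ is rational, so it is the annihilator of $\Lie(S\cap T_0)$. This proves the claim.

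It thus suffices to treat $\xi=\xi(\kappa)\neq0$. After a real linear change of the $s_j$, and the same change of the $\eta_j$ and $\theta_j$, we have
\[\eta_1(\xi)=1,\quad\theta_1\wedge\kappa^{n-1}=\kappa^n,\qquad\text{and}\qquad\eta_j(\xi)=0,\quad\theta_j\wedge\kappa^{n-1}=0\quad\text{for }j\geq2.\]
Choose non-negative test functions $g$ on $\R$ and $\rho$ on $\R^{r-1}$, both of integral $1$. Put $g_t:=g(s_1-t)$ and
\[\sigma:=\rho(s_2,\dots,s_r)\,\kappa^{n-1}\wedge\bigwedge_{j\geq2}(ds_j\wedge\eta_j).\]
The form $\sigma$ is closed and strongly positive, and $g_t\sigma$ has compact support.

\emph{Step 2: the mass at one end.} Consider the smooth non-negative functions
\[m(t):=\langle\Theta,\;g_t\,ds_1\wedge\eta_1\wedge\sigma\rangle,\qquad v(t):=\langle\Theta,\;g_t\,\kappa\wedge\sigma\rangle.\]
We have $d(g_t\,\eta_1\wedge\sigma)=g'(s_1-t)\,ds_1\wedge\eta_1\wedge\sigma+g_t\,\kappa\wedge\sigma$. As $\Theta$ is closed, this gives $m'=v$. Hence $0\le m(t)\leq m(0)$ for $t\leq0$, and $\int_{-\infty}^0v\,dt\leq m(0)$. In particular,
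\begin{equation}\label{decay}
\inf_{t\le 0}\ m(t)v(t)=0.
\end{equation}

Let $\beta$ be a closed real $1$-form on $B$, and set $\tau_t:=g_t\,ds_1\wedge\beta\wedge\sigma$. This form is closed and compactly supported. The difference $\tau_t-\tau_0$ has a compactly supported primitive, because $g(\cdot-t)-g$ has integral zero. So $I:=\langle\Theta,\tau_t\rangle$ does not depend on $t$.

The Hermitian form $(u,u')\mapsto\langle\Theta,\,g_t\,iu\wedge\overline{u'}\wedge\sigma\rangle$ on $(1,0)$-forms is positive semidefinite. Apply the Cauchy--Schwarz inequality to $\partial s_1$ and $\beta^{1,0}$. Since $i\beta^{1,0}\wedge\beta^{0,1}$ is bounded by a multiple of $\kappa$, we get $I^2\leq C\,m(t)v(t)$ with $C$ independent of $t$. By \eqref{decay}, $I=0$.

\emph{Step 3: the cohomological meaning of $I$.} We first show that $\gamma(\xi)=0$ for every closed $S$-invariant $1$-form $\gamma$ on $P$. The values of $\gamma$ on $\Lie(S)$ are constant. So on the $S$-bundle $\{s=0\}$ we can write $\gamma=\sum\lambda_j\eta_j+\gamma_0$, with constants $\lambda_j$ and a form $\gamma_0$ on $B$. Then $\sum\lambda_j\theta_j=-d\gamma_0$. Integrating against $\kappa^{n-1}$ gives $\gamma(\xi)=\lambda_1=0$. Moreover, $\{s=0\}$ is a deformation retract of $P$. So if all $\lambda_j$ vanish, then $\gamma$ is cohomologous to a closed form on $B$.

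Let $\varpi$ be a smooth closed $S$-invariant form of class $[\Theta]$. Taking $\gamma=\iota_{\xi'}\varpi$, we find $\varpi(\xi',\xi)=0$ for all $\xi'\in\Lie(S)$. Taking $\gamma=\iota_\xi\varpi$, we conclude that $\iota_\xi\varpi$ is cohomologous to a closed form $b$ on $B$.

The form $\varpi\wedge\tau_0$ has top degree, and $\iota_\xi\tau_0=0$. Hence $\varpi\wedge\tau_0=\eta_1\wedge\iota_\xi\varpi\wedge\tau_0$. Furthermore, $\eta_1\wedge\tau_0$ is closed, as $\theta_1\wedge\beta\wedge\kappa^{n-1}=0$ for reasons of degree. Stokes' theorem and integration along the fibres give
\[0=I=\int_P\eta_1\wedge b\wedge\tau_0=C'\int_Bb\wedge\beta\wedge\kappa^{n-1},\qquad C'\neq0.\]
This holds for every closed $\beta$. By Poincar\'e duality and the Hard Lefschetz theorem, $[b]=0$. Thus $\delta_\xi[\Theta]=0$.
\end{proof}

\subsection{Bundles with enough meromorphic functions}
\begin{prop}\label{torus}
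If $P$ has enough meromorphic functions, then the Albanese map $a$ of $B$ is Moishezon.
\end{prop}
\begin{proof}
Let $\varphi:P\dashrightarrow\PP_N$ be generically an immersion. By Lemma~\ref{complete}, and by Proposition~\ref{flux} applied to $\Theta_\varphi$, the action of $T_0$ on $P$ satisfies the assumptions of Proposition~\ref{invariants}. So $P/T_0$ has enough meromorphic functions. Its associated line bundles have torsion Chern classes. Dividing further by a finite subgroup of $T/T_0$ and changing notation, we may assume that all $L_j$ are topologically trivial.

Now $\theta_j=0$. Smooth unit sections of the $L_j$ give a trivialisation $P\cong B\times T$ in which $\eta_j=d\vartheta_j+\gamma_j$. Here the $\vartheta_j$ are the angular coordinates, and the $\gamma_j$ are closed forms on $B$. Let $\Theta=\Theta_\varphi$ be a somewhere strictly positive current on $P$ with integral class. Set
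\[\Omega:=\rho(s)\bigwedge_{j=1}^r(ds_j\wedge\eta_j),\]
where $\rho\geq0$ is a test function. We choose $\rho$ such that $\Omega$ has integral $1$ on the fibres, and is non-zero at a point near which $\Theta$ is strictly positive. The form $\Omega$ is closed, strongly positive and compactly supported. So $p_*(\Theta\wedge\Omega)$ is a closed positive $(1,1)$-current on $B$, and it is somewhere strictly positive.

By the K\"unneth formula,
\[[\Theta]=c+\sum_j b_j\cdot[d\vartheta_j]+\sum_{j<k}e_{jk}[d\vartheta_j]\cdot[d\vartheta_k],\]
with $c\in H^2(B,\Q)$, $b_j\in H^1(B,\R)$ and $e_{jk}\in\R$. Since $d\vartheta_j\wedge\Omega=-\gamma_j\wedge\Omega$, we get
\[[p_*(\Theta\wedge\Omega)]=c-\sum_jb_j\cdot[\gamma_j]+\sum_{j<k}e_{jk}[\gamma_j]\cdot[\gamma_k].\]
Products of two classes of degree one lie in $a^*H^2(\Alb(B),\R)$. Lemma~\ref{criterion} completes the proof.
\end{proof}

\section{Projectivity of quotients: Proof of Theorem~\ref{T1}}\label{S6}
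\subsection{The bimeromorphic statement}
The next theorem needs neither a momentum map nor $1$-rational singularities.

\begin{thm}\label{bimero}
Let $G$ be connected. Let $X$ be an irreducible normal holomorphic $G$-space whose analytic Hilbert quotient $Q$ exists and is a compact K\"ahler space. Let $\varphi:X_\sm\dashrightarrow\PP_N$ be generically an immersion.
\begin{enumerate}
\item If $\delta_\xi c_\varphi=0$ for all $\xi$ in the centre of $\kk$, then $Q$ is Moishezon.
\item In every case, the Albanese map of $Q$ is Moishezon.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $V$ as in Lemma~\ref{stabilise}, and let $Q^\circ\subset Q_V$ be a dense Zariski-open set over which $X_V$ is a principal bundle. The space $Q_V$ is compact and K\"ahler, so $M:=(X_V)_\sm$ has a complete K\"ahler metric by Lemma~\ref{complete}. It is an open subset of $X_\sm\times\PP(V)$. The Segre product of $\varphi$ and the identity of $\PP(V)$ is generically an immersion on $M$. Its class is the restriction of $c_\varphi+c_1(\OO_{\PP(V)}(1))$.

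(1) Since $\OO_{\PP(V)}(1)$ is linearised, Proposition~\ref{invariants} applies to $M$. It yields $\dim X_V-\dim G=\dim Q_V$ invariant meromorphic functions with generically independent differentials. They extend to $X_V$, and descend to $Q_V$ by Theorem~\ref{Greb}(1). So $Q_V$ is Moishezon, and hence so is its image $Q$, see \cite[Sect.~2]{Kol}.

(2) Let $G'$ be the commutator subgroup and set $T:=G/G'$. As $G'$ is semisimple, Proposition~\ref{invariants} applies to its action on $M$ without any condition on the class. As in (1), it follows that $X_1:=X_V\hq G'$ has enough meromorphic functions. This is an irreducible normal $T$-space with quotient $Q_V$, and a principal $T$-bundle over $Q^\circ$. We now modify it to obtain a principal bundle everywhere.

Apply Lemma~\ref{relative} to $X_1$ and the one-dimensional module given by a character $\lambda$ of $T$. The result is a Zariski-open subset of $X_1$. It contains the preimage of $Q^\circ$, where local trivialisations provide nowhere vanishing local invariant forms. Its quotient is therefore a projective modification of $Q_V$. If $x$ lies in this subset, there is an invariant form $f\cdot v^k$ with $k>0$ and $f(x)\ne0$. So $\lambda^k$ is trivial on the stabiliser $T_x$.

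Perform this step successively for the members of a basis of the character group. We obtain a dense Zariski-open set $X_2\subset X_1$ on which all stabilisers are finite, and whose quotient $Q_2$ is a projective modification of $Q_V$. As $Q_2$ is compact, all stabilisers lie in a single finite subgroup $\Gamma\subset T$. Then $T/\Gamma$ acts freely on $X_2/\Gamma$. Hence $X_2/\Gamma\to Q_2$ is a principal torus bundle whose total space has enough meromorphic functions.

Let $B\to Q$ be a projective resolution, and let $B'$ be a projective resolution of the main component of $Q_2\times_QB$. The pullback of the bundle to $B'$ is a proper modification of $X_2/\Gamma$. By Proposition~\ref{torus}, the Albanese map of $B'$ is Moishezon. The map $B'\to B$ is surjective and projective. Its fibres are connected, because those of $B'\to Q_V$ and of $Q_V\to Q$ are, and $B$ is normal. Lemma~\ref{albdescent} now gives the claim.
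\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
As $G$ and $\mu^{-1}(0)$ are connected, the normal space $X(\mu)$ is connected, hence irreducible. The quotient $Q$ is compact and K\"ahler by Section~\ref{S1.3}, and has $1$-rational singularities by Theorem~\ref{Greb}(2). By Theorem~\ref{Namikawa}, it is projective as soon as it is Moishezon.

(b)$\Rightarrow$(a). By Theorem~\ref{bimero}(2), some modification of $Q$ is projective over the projective variety $\Alb(Q)$. So $Q$ is Moishezon.

(c)$\Rightarrow$(a). Let $\varphi=[1:f_1:\dots:f_n]$ be given by independent eigenfunctions of $Z$. The associated divisor $D$ on $X(\mu)_\sm$ is $Z$-invariant, so $\OO(D)$ is $Z$-linearised. Hence $\delta_\xi c_\varphi=0$ for central $\xi$, and Theorem~\ref{bimero}(1) applies.

(a)$\Rightarrow$(b) and (c). The Albanese torus of a projective variety is an abelian variety. By Theorem~\ref{Greb}(3), we may regard $X(\mu)$ as a normal variety with an algebraic action. It contains a non-empty $Z$-stable affine open set \cite{Sum}, whose coordinate ring is generated by eigenfunctions of $Z$. \qed

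\begin{proof}[Proof of the Corollary]
We have $G=KG^0$, and $\mu^{-1}(0)$ is $K$-stable. So the semistable sets of $G$ and $G^0$ agree. The compact normal space $X(\mu)\hq G^0$ has finitely many connected components. Their preimages are open subsets of $X$, and each is a Hamiltonian $G^0$-space as in Theorem~\ref{T1}.

In case (i), every component of $X$ has enough rational eigenfunctions by \cite{Sum}, so condition (c) holds. In case (ii), choose on each component of $X$ a rational map $\varphi$ that is generically an immersion. The classes $\delta_\xi c_\varphi$ vanish on its smooth locus, and hence on every invariant open subset of it. So Theorems~\ref{bimero}(1) and \ref{Namikawa} apply. In both cases $X(\mu)\hq G^0$ is projective, and so is its quotient $X(\mu)\hq G$ by the finite group $G/G^0$.
\end{proof}

\section{Non-algebraic quotients: Proof of Theorem~\ref{T2}}\label{S7}
\subsection{Complex tori}
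The following construction is modelled on the fibration theorem of Andreotti and Gherardelli for quasi-abelian varieties, see \cite{AK}.

\begin{prop}\label{tori}
Let $A$ be a compact complex torus of dimension $q$. There is a holomorphic principal $(\C^*)^{2q}$-bundle $p:P\to A$ with the following properties.
\begin{enumerate}
\item $P$ is a Hamiltonian space, and the zero fibre of the momentum map is compact and meets every orbit.
\item $P$ is biholomorphic to a smooth quasi-projective variety.
\item $P$ carries a Hermitian line bundle $N$ whose curvature is positive and dominates the pullback of a K\"ahler form on $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $A=V/\Lambda$, and let $E$ be a constant K\"ahler form, viewed as a real alternating form on $V$. Set $U:=\Hom_\R(V,\R)$, and let $\Lambda^*\subset U$ be the dual lattice. Define $u:V\to U$ by $u(v):=\frac12E(v,\cdot)$. Then
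\[\Gamma:=\{(\lambda,u(\lambda)+m)\mid\lambda\in\Lambda,\ m\in\Lambda^*\}\]
is a lattice in the real vector space $R:=V\oplus U$. We set $P:=(V\oplus U_\C)/\Gamma$. This is a principal bundle over $A$ with group $T:=U_\C/\Lambda^*\cong(\C^*)^{2q}$.

(1) Let $w$ be the coordinate in $U_\C$, and fix a Euclidean norm on $U$. The function $|\im w|^2$ is well defined on $P$ and invariant under the compact torus $U/\Lambda^*$. The form $p^*E+dd^c|\im w|^2$ is K\"ahler. Up to a linear isomorphism, $\im w$ is a momentum map for it. The zero fibre is $R/\Gamma$, which is compact and meets every orbit.

(2) Define a symplectic form on $R$ by
\[E_1\bigl((v,w),(v',w')\bigr):=(w'-u(v'))(v)-(w-u(v))(v').\]
It is integral on $\Gamma$ and restricts to $E$ on $V$. Choose a compatible complex structure on the $E_1$-orthogonal complement of $V$. Together with the complex structure of $V$, it gives a complex structure $J$ on $R$ for which $E_1$ is a K\"ahler form. So $A_1:=(R,J)/\Gamma$ is an abelian variety polarised by $E_1$.

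The map $\ell(v,w+iw'):=(v,w)+J(0,w')$ from $V\oplus U_\C$ to $(R,J)$ is complex linear, and it is the identity on $R$. It makes $P$ a holomorphic principal bundle over $A_1$ with group $\ker\ell\cong\C^q$. Such bundles are classified by $H^1(A_1,\OO)^q$, so they are algebraic by GAGA. Being affine over $A_1$, the total space is quasi-projective.

(3) The form $\ell^*E_1+dd^c|\im w|^2$ is the Chern form of a metric on the pullback $N$ of an ample line bundle on $A_1$. Its two summands are constant and semipositive, with kernels $\ker\ell$ and $V$. These kernels intersect trivially. So the sum is a constant positive definite form, and it dominates a positive multiple of $p^*E$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
The implication (a)$\Rightarrow$(b) is Theorem~\ref{bimero}(2). The statement on tori follows from Proposition~\ref{tori}.

Assume (b). Set $A:=\Alb(Q)$, and choose a resolution $r:B\to Q$ whose Albanese map $a:B\to A$ is projective. By the exponential sequence, $R^1r_*\Z$ embeds into $R^1r_*\OO_B=0$. So near each fibre of $r$, the map $a$ lifts to the universal cover of $A$, and is therefore constant on that fibre. Hence $a$ descends to a holomorphic map $Q\to A$.

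With $P$ as in Proposition~\ref{tori}, set $X:=Q\times_AP$. This is a principal torus bundle over $Q$, so it has $1$-rational singularities. As a subspace of $Q\times P$ it is Hamiltonian, with $X(\mu)=X$ and quotient $Q$.

The manifold $M:=B\times_AP$ is a proper modification of $X$, and has a complete K\"ahler metric by Lemma~\ref{complete}. Let $L$ be an $a$-ample line bundle on $B$. It has a metric whose curvature becomes positive after adding the pullback of a large K\"ahler form on $A$. By Proposition~\ref{tori}(3), the restriction of $L\boxtimes N^k$ to $M$ is positive for large $k$. Ratios of the sections provided by Lemma~\ref{L2} give enough meromorphic functions on $M$, and hence on $X$. \qed

\begin{rem}
The implication (b)$\Rightarrow$(a) of Theorem~\ref{T1} needs $G$ to be connected. Let $A$ be a non-algebraic torus of dimension two, and let $T\rtimes\{\pm1\}$ act on the quasi-projective variety $P$. The quotient is the Kummer surface $A/\{\pm1\}$. It is not projective, although its Albanese torus is trivial.
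\end{rem}

\section{Quotients of singular projective varieties: Proof of Theorem~\ref{T3}}\label{S8}
In this section all actions are algebraic, and good quotients are allowed to be algebraic spaces.

\subsection{Quasi-affine presentations}
A normal variety in which any two points have a common affine neighbourhood is a good quotient of a quasi-affine variety by a diagonalisable group, by W{\l}odarczyk's embedding theorem \cite{Wlo} and Cox's construction \cite{Cox}. A normal algebraic space with the resolution property has a quasi-affine frame bundle, by Totaro's theorem \cite{Tot}. We adapt the frame bundle construction to torsion-free sheaves. This makes both assumptions unnecessary, at the price of an action that need not be free.

\begin{prop}\label{quasiaffine}
Every irreducible normal compact Moishezon space $Q$ is a good quotient of an irreducible normal quasi-affine variety by an action of $SL_n(\C)$, for some $n$.
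\end{prop}
\begin{proof}
We can write $Q=Y/\Gamma$, where $Y$ is an irreducible normal complete variety and $\Gamma$ is a finite group, see \cite[Sect.~2]{Kol}. Let $U_1,\dots,U_m$ be non-empty affine open sets covering $Y$.

\emph{Step 1: sheaves with prescribed zeros.} For each pair $(i,j)$, choose $x_1,\dots,x_{N-1}\in\OO(U_j)$ with common zero set $U_j\setminus U_i$. They generate the unit ideal on the affine variety $U_i\cap U_j$. Elementary row operations over $\OO(U_i\cap U_j)$ therefore transform the column vector $(x_1,\dots,x_{N-1},0)$ first into $(x_1,\dots,x_{N-1},1)$ and then into $(0,\dots,0,1)$.

Use the resulting invertible matrix to glue trivial bundles on $U_j$ and $U_i$. We obtain a vector bundle on $U_i\cup U_j$ with a section $s_{ij}$ whose zero set is $U_j\setminus U_i$. Extend the bundle to a torsion-free coherent sheaf on $Y$, and add $\OO_Y\cdot s_{ij}$ inside its generic stalk. This gives a torsion-free extension $\mathscr E_{ij}$ of which $s_{ij}$ is a global section. Let $(\mathscr E_\alpha)$ be the family of all translates $\gamma^*\mathscr E_{ij}$, indexed by the triples $\alpha=(i,j,\gamma)$. Let $N_\alpha$ be the rank of $\mathscr E_\alpha$.

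\emph{Step 2: extending the frame bundle.} Over a dense $\Gamma$-stable open set on which all $\mathscr E_\alpha$ are locally free, let $F$ be the fibre product of the bundles $\Isom(\mathscr E_\alpha,\OO^{N_\alpha})$. It is a principal bundle for $H:=\prod_\alpha GL_{N_\alpha}(\C)$, and $\widehat H:=H\rtimes\Gamma$ acts on it. A local section of $\mathscr E_\alpha$ gives a rational map from $F$ to $\C^{N_\alpha}$. A local section of the dual sheaf $\mathscr E_\alpha^\vee$ gives a rational map to the dual space. Let $\mathscr A\subset\C(F)$ be the sheaf of $\OO_Y$-algebras generated by the components of all these maps. It is quasi-coherent and of finite type.

Over an affine open set, $\mathscr A$ is an $H$-equivariant quotient of a polynomial algebra over $\OO_Y$ in the components of finitely many vectors and covectors. By reductivity and the first fundamental theorem for the general linear group, $\mathscr A^H$ is generated by the pairings of sections of $\mathscr E_\alpha^\vee$ with sections of $\mathscr E_\alpha$. These lie in $\OO_Y$, so $\mathscr A^H=\OO_Y$.

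Let $X_1$ be the normalisation of $\Spec_Y\mathscr A$, with its affine morphism $\pi_1:X_1\to Y$. The $H$-invariant sections of $\pi_{1*}\OO_{X_1}$ lie in $\C(F)^H=\C(Y)$. They are integral over $\mathscr A^H$, as one sees by applying the Reynolds operator to an integral equation. Since $Y$ is normal, $\pi_1$ is a good quotient by $H$. Hence $X_1\to Q$ is a good quotient by $\widehat H$.

\emph{Step 3: $X_1$ is quasi-affine.} Each $s_{ij}$ defines a morphism $\hat s_{ij}$ from $X_1$ to a vector space. Over $U_i\cup U_j$, a local frame of $\mathscr E_{ij}$ and its dual frame give mutually inverse matrices of regular functions on $X_1$. So over $U_i\cup U_j$, the zero set of $\hat s_{ij}$ is exactly $\pi_1^{-1}(U_j\setminus U_i)$.

Fix $i$, and consider the products $f=f_1\cdots f_m$, where $f_j$ is a component of $\hat s_{ij}$. Each of them vanishes outside the affine set $\pi_1^{-1}(U_i)$, so $\{f\neq0\}$ is affine. They have no common zero on $\pi_1^{-1}(U_i)$. Thus $X_1$ is covered by affine sets of the form $\{f\ne0\}$ with $f\in\OO(X_1)$, which means that it is quasi-affine.

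Finally, embed $\widehat H$ into some $SL_n(\C)$, and embed $X_1$ equivariantly as an open subset of an affine $\widehat H$-variety $X_1'$. Then $SL_n(\C)\times_{\widehat H}X_1$ is irreducible, normal, and open in the affine variety $SL_n(\C)\times_{\widehat H}X_1'$. Its good quotient by $SL_n(\C)$ is $Q$.
\end{proof}

\subsection{Projective Hamiltonian compactifications}
For principal bundles, the relation between K\"ahler structures on the base and equivariant K\"ahler compactifications is studied by Greb and Miebach \cite{GM}. Here the compactification has to be projective even though the quotient may not be.

\begin{prop}\label{compactify}
Let $X_0$ be an irreducible normal quasi-affine $G$-variety with a good quotient $\pi:X_0\to Q$, where $Q$ is a complete algebraic space whose associated complex space is K\"ahler. Then $X_0$ is an invariant dense open subset of a normal projective $G$-variety $X$ that has a Hamiltonian structure with $X(\mu)=X_0$.
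\end{prop}
\begin{proof}
\emph{Step 1: a compactification over $Q$.} Choose a $G$-stable coherent subsheaf $\mathscr F\subset\pi_*\OO_{X_0}$ which generates this algebra. Let $\overline X$ be the closure of $X_0$ in $\PP(\mathscr F\oplus\OO_Q)$, and set $L:=\OO(1)|_{\overline X}$. The summand $\OO_Q$ gives an invariant section $z_0$ of $L$ with zero set $\overline X\setminus X_0$.

Over small Euclidean open sets $W\subset Q$, we have equivariant embeddings $\overline X|_W\subset W\times\PP(V_W\oplus\C)$ with $G$-modules $V_W$. Glue $K$-invariant Fubini--Study metrics by a partition of unity on $Q$. This gives a $K$-invariant metric on $L$ which is positive on the fibres over $Q$. As in Section~\ref{S1.1}, adding a large multiple of a K\"ahler structure of $Q$ to its curvature yields a K\"ahler structure $\overline\omega$ on $\overline X$. Since $G$ acts trivially on $Q$, the map $\mu_L$ of \eqref{moment} is a momentum map for $\overline\omega$.

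We claim that $\mu_L$ has no zero on $\overline X\setminus X_0$. Let $x=(w,[v:0])$ be a point of this set, and let $f\in\C[V_W]^G$ be homogeneous of degree $k>0$. On $\pi^{-1}(W)$, the function $f$ is the pullback of some $\bar f\in\OO(W)$. Hence $f=\bar fz_0^k$ on $\overline X|_W$, and $f(v)=0$. So $v$ lies in the null cone. By the Hilbert--Mumford criterion, there is $\xi\in\kk$ with $\exp(it\xi)v\to0$ as $t\to\infty$.

Regard $v$ as a vector in $L_x^{-1}$. The function $t\mapsto\log\|\exp(it\xi)v\|^2$ is convex, because the metric is $K$-invariant and positive on the fibre over $w$. It tends to $-\infty$ as $t\to\infty$. Its derivative at $0$ is therefore negative, and $\mu_L^\xi(x)\neq0$.

\emph{Step 2: a projective model.} Embed $X_0$ equivariantly as a locally closed subvariety of a $G$-module $V$, and let $Y$ be its closure in $\PP(V\oplus\C)$. The closure of the graph of the rational map $Y\dashrightarrow\overline X$ is proper over $Y$, and its projection to $Y$ is an isomorphism over $X_0$. By \cite[Cor.~5.7.12]{RG}, it is dominated by the blow-up of an ideal sheaf $\mathscr I\subset\OO_Y$ that is trivial on $X_0$.

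The ideal sheaf $\mathscr J:=\sum_{g\in G}g\mathscr I$ is coherent, $G$-invariant and trivial on $X_0$. Let $X$ be the normalised blow-up of $\mathscr J$. It is a normal projective $G$-variety containing $X_0$. Near each point of $X$, the invertible ideal $\mathscr J\OO_X$ equals one of its summands $(g\mathscr I)\OO_X$, by Nakayama's lemma. So $X\to Y$ locally factors through the blow-up of some $g\mathscr I$. On that blow-up the rational map to $\overline X$ is a morphism, by equivariance. We obtain an equivariant morphism $b:X\to\overline X$ extending the identity of $X_0$. As $X$ is separated and $X_0$ is dense, $b^{-1}(X_0)=X_0$.

Let $L_1$ be a very ample power of $\OO_Y(k)\otimes\mathscr J\OO_X$, where $k\gg0$. This bundle is $G$-linearised. The last coordinate of $\PP(V\oplus\C)$ provides an invariant rational section $\tau$ of $L_1$ without zeros or poles on $X_0$. Equip $L_1$ with a $K$-invariant Fubini--Study metric, of curvature $\omega_1$.

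\emph{Step 3: the semistable set.} For $\varepsilon>0$, the K\"ahler structure $b^*\overline\omega+\varepsilon\omega_1$ on $X$ has the momentum map $\mu:=b^*\mu_L+\varepsilon\mu_{L_1}$. By Step 1, for small $\varepsilon$ it has no zero on the compact invariant set $X\setminus X_0$. Hence $X(\mu)\subset X_0$.

On $X_0$, set $\rho:=-\log\|z_0\|^2$ and $\rho_1:=-\log\|\tau\|^2$. The function $\rho$ is proper and bounded below. The section $b^*z_0$ vanishes on all of $X\setminus X_0$, so $\tau^{\pm1}(b^*z_0)^l$ is regular for large $l$. It follows that $|\rho_1|\leq l\rho+C$ for some constant $C$. For $\varepsilon<1/l$, the function $\rho+\varepsilon\rho_1$ is therefore proper and bounded below on $X_0$. Since $z_0$ and $\tau$ are invariant, \eqref{moment} gives
\[\mu^\xi(x)=c_0\,\frac{d}{dt}\Big|_{t=0}(\rho+\varepsilon\rho_1)(\exp(it\xi)\cdot x)\qquad\text{for }x\in X_0.\]
On each closed orbit of $X_0$, the function $\rho+\varepsilon\rho_1$ attains a minimum, and $\mu$ vanishes there. Every orbit closure in $X_0$ contains a closed orbit. Hence $X_0\subset X(\mu)$.
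\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Propositions~\ref{quasiaffine} and \ref{compactify} give (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial. If (b) holds, then $Q$ is K\"ahler by Section~\ref{S1.3} and Moishezon by \cite[Thm.~3.7]{Gr1}. \qed

\begin{rem}
Take for $Q$ a normal K\"ahler Moishezon surface that is not projective. We obtain a normal projective $SL_n(\C)$-variety whose momentum map quotient is not projective. In particular, $X(\mu)$ is not the semistable set of any linearised ample line bundle. So the Semistability Theorem of \cite{HM} does not extend to all normal projective varieties. The same holds for its extension to semisimple groups and $1$-rational singularities in \cite[Cor.~11.6]{Gr2}.
\end{rem}

\end{document}
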